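\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\title{Monotonicity in $\beta$ for spectral samples and Jack polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\beta$-corners process interpolates between simple random sampling,
random compression of real or complex matrices, and differentiation of
polynomials. We prove that its transition law decreases with $\beta$ in an
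order of convex type. It follows that every normalized Jack polynomial is a
monotone function of the Jack parameter on the nonnegative orthant. For
samples of any size we obtain a Hoeffding-type comparison of the simple
random, real, complex and quaternionic schemes.
\end{abstract}

\section{Outline}

There are several ways to reduce $n$ real numbers $\x=(x_1,\ldots,x_n)$ to
$m<n$ numbers $\y$. One may draw a simple random sample. One may rotate
$\diag(\x)$ by a random orthogonal or unitary matrix and record the
eigenvalues of an $m\times m$ corner. One may also differentiate
$\prod_i(z-x_i)$ until $m$ roots remain. These are the members
$\theta=0,\frac12,1,\infty$ of one family, indexed by $\theta=\beta/2$. The
expected characteristic polynomial of the sample does not depend on $\theta$,
and the sample freezes at its roots as $\theta\to\infty$ \cite{GM}. We ask
whether the freezing is monotone. The paper has three aims.

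The first is to answer this question for one step of the process, $m=n-1$.
Section~2 defines a cone of \emph{admissible} statistics, which contains
$\sum_j\varphi(y_j)$ for convex $\varphi$ and the sum of the $r$ largest
sample values. Sections~3 and~4 show that their expectations are
nonincreasing on the whole range $0\le\theta\le\infty$. For example, when
$\x=(-1,0,1)$ and $m=2$, the larger sample value has mean $2/3$, $7/12$ and
$1/\sqrt3$ at $\theta=0,1,\infty$.

The second aim is to pass to samples of any size. For all admissible
statistics we compare $\theta<\theta'$ whenever $\theta=0$ or $\theta'\ge1$.
This orders all the classical schemes. For convex functions of the sample
total we compare any two parameters.

The last aim is an inequality for symmetric functions. Let
$P_\lambda(\,\cdot\,;\theta)$ be the Jack polynomial with parameter
$\alpha=1/\theta$. In Section~5 we prove that, for every partition $\lambda$
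with at most $n$ parts and every $\x\in[0,\infty)^n$,
\[
\frac{P_\lambda(x_1,\ldots,x_n;\theta)}{P_\lambda(1,\ldots,1;\theta)}
\quad\text{is nonincreasing in }\theta\in(0,\infty).
\]
In particular, each normalized zonal polynomial dominates the normalized
Schur polynomial of the same shape.

\section{Spectral samples}

\subsection{Definition}

Fix a compact interval $J$ and let $\x\in J^n$. Put $p(z)=\prod_i(z-x_i)$.
Subscripts denote omitted factors, so $p_i=p/(z-x_i)$ and
$p_{ik}=p_i/(z-x_k)$. Let $w=(w_1,\ldots,w_n)$ have the Dirichlet law with all
parameters equal to $\theta$. We include the weak limits: for $\theta=0$ the
vector $w$ is a uniformly chosen vertex of the simplex, and for
$\theta=\infty$ it is the center. The monic polynomial
\begin{equation}\label{q}
q(z)=\sum_{i=1}^n w_ip_i(z)
\end{equation}
has $n-1$ real roots $\y$, which interlace $\x$. For a continuous symmetric
function $f$ on $J^{n-1}$, write $K_\theta f(\x)=Ef(\y)$. This is symmetric in
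$\x$, and continuous in $\x\in J^n$ and in $\theta\in[0,\infty]$.

\begin{defn}[$\theta$-sample]
A \emph{$\theta$-sample} of size $m$ from $\x$ is the result of $n-m$
successive steps \eqref{q}, made with independent weights. Its expectations
are denoted by $E_\theta(f(\y)\mid\x)=K_\theta^{n-m}f(\x)$.
\end{defn}

The successive samples form the $\beta$-corners process with $\beta=2\theta$
\cite{Neretin,GM}. For $\theta=0$ each step deletes a random coordinate, and
for $\theta=\infty$ it replaces $p$ by $p'/n$. For $\theta=\frac12,1,2$ the
sample is distributed as the spectrum of the leading $m\times m$ block of
$U\diag(\x)U^*$, with $U$ Haar distributed on the orthogonal, unitary or
compact symplectic group. The unitary case is called a spectral sample by
Di Nardo, McCullagh and Senato \cite{DMS}.

Suppose that $x_1<\cdots<x_n$ and $0<\theta<\infty$, and put
$I_l=(x_l,x_{l+1})$. By the formula of Dixon \cite{Dixon} and Anderson
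\cite{Anderson}, the ordered roots of \eqref{q} have a density on
$I_1\times\cdots\times I_{n-1}$ proportional to
\begin{equation}\label{DA}
\Delta(\y)\prod_{l=1}^{n-1}|p(y_l)|^{\theta-1},
\qquad \Delta(\y)=\prod_{k<l}(y_l-y_k).
\end{equation}

\begin{rem}
The model for our comparison is Hoeffding's theorem \cite{Hoeffding} that the
total of a sample drawn without replacement is smaller in convex order than
the total of one drawn with replacement. Two cases of the present problem are
known. A $\theta$-sample of size one is distributed as $\sum_iw_ix_i$, and
Letac and Piccioni \cite{LP} proved that such Dirichlet means decrease in
convex order as $\theta$ grows. For the statistics $\sum_j\varphi(y_j)$, the
comparison of $\theta=0$ with $\theta=\infty$ is the de Bruijn--Springer
inequality, which holds even for complex roots \cite{Malamud,Pereira}.

Convex ordering of the weights $w$ does not settle the case $m>1$, because
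the statistics of interest are not convex in $w$. With $\x=(-1,0,1)$ and
$w=(t,1-2t,t)$, the largest root of \eqref{q} is the concave function
$\sqrt{1-2t}$.
\end{rem}

\subsection{Admissible statistics}

For a symmetric $C^2$ function $f$ on $J^m$, set
\begin{equation}\label{H}
H_{jj}f=\partial_j^2f,\qquad
H_{jl}f=\partial_j\partial_lf+\frac{\partial_jf-\partial_lf}{y_j-y_l}
\quad(j\ne l).
\end{equation}
By symmetry, the quotient is the average of
$(\partial_j^2-\partial_j\partial_l)f$ along the segment joining $\y$ to the
point with $y_j$ and $y_l$ exchanged. So $H_{jl}f$ is continuous on $J^m$ and
depends continuously on $f$ in the $C^2$ norm.

\begin{defn}[Admissible statistic]
A function on $J^m$ is \emph{admissible} if it is a uniform limit of
symmetric $C^2$ functions $f$ satisfying $H_{jl}f\ge0$ for all $j,l$.
\end{defn}

The approximating functions may be taken to be polynomials. Indeed, Bernstein
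polynomials preserve symmetry and converge in $C^2$, and adding
$\varepsilon(\sum_jy_j)^2$ raises every $H_{jl}f$ by $2\varepsilon$.

The operators \eqref{H} have a simple meaning. A symmetric polynomial $f$ can
be written as $f(\y)=F(q)$, where $F$ is a polynomial in the coefficients of
$q(z)=\prod_j(z-y_j)$. We have $\partial_jq=-q_j$ and
$q_j-q_l=(y_j-y_l)q_{jl}$, so every $H_{jl}$ annihilates these coefficients.
The chain rule then gives
\begin{equation}\label{hess}
H_{jl}f=F''(q_j,q_l),
\end{equation}
where $F''$ is the Hessian form of $F$ at $q$.

\begin{prop}\label{examples}
The following statistics are admissible:
\begin{enumerate}
\item[(a)] $\sum_j\varphi(y_j)$ and $\varphi(\sum_jy_j)$, for $\varphi$
continuous and convex;
\item[(b)] $\psi(S_r(\y))$, where $S_r$ is the sum of the $r$ largest
coordinates and $\psi\colon\mathbb R\to\mathbb R$ is nondecreasing and convex;
\item[(c)] symmetric polynomials with nonnegative coefficients, provided that
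$J\subset[0,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\varphi$ and $\psi$ are smooth. Then (a) is immediate from
\eqref{H}, and it contains the case $r=m$ of (b).

For $0<r<m$ we have $S_r(\y)=\min_c\{rc+\sum_j(y_j-c)_+\}$. Let $f$ be
obtained by replacing $t_+$ with
$\phi(t)=\varepsilon\log(1+e^{t/\varepsilon})$. Then $f\to S_r$ uniformly as
$\varepsilon\to0$, and the minimizer $c$ is a smooth function of $\y$. With
$a_j=\phi''(y_j-c)>0$,
\[
\partial_jf=\phi'(y_j-c)>0,\qquad
\partial_j\partial_lf=\delta_{jl}a_j-\frac{a_ja_l}{\sum_ka_k}.
\]
Hence $H_{jj}f\ge0$. The quotient in \eqref{H} is an average of the unimodal
function $\phi''$ between $y_j-c$ and $y_l-c$. It is therefore at least
$\min(a_j,a_l)\ge a_ja_l/\sum_ka_k$, and $H_{jl}f\ge0$. Finally,
$H_{jl}(\psi\circ f)=\psi'(f)H_{jl}f+\psi''(f)\,\partial_jf\,\partial_lf\ge0$.

For (c), the inequality $H_{jj}f\ge0$ is clear. As a function of two of its
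variables $s$ and $t$, the polynomial $f$ is a nonnegative combination of
terms $(st)^b(s^d+t^d)$ with integers $b,d\ge0$. The mixed operator in
\eqref{H} sends such a term to
\[
b(b+d-1)(st)^{b-1}(s^d+t^d)+d\,(st)^b\,\frac{s^{d-1}-t^{d-1}}{s-t}.
\]
Both summands are nonnegative for $s,t>0$.
\end{proof}

\section{Conditioning on one root}

Throughout this section $m=n-1$, $x_1<\cdots<x_n$ and $0<\theta<\infty$. We
show that the conditional mean of an admissible statistic, given one root, is
convex in a suitable function of that root.

Let $\nu_l(ds)=|p(s)|^{\theta-1}ds$ on $I_l$. Since $p'$ has exactly one zero
in $I_l$, the function $|p|$ rises there from $0$ to its maximum and then
falls back to $0$. Substituting $\tau=|p(s)|$ on the two pieces gives
\begin{equation}\label{level}
\int_{I_l}p'(s)\,\chi(|p(s)|)\,\nu_l(ds)=0
\end{equation}
for every bounded measurable $\chi$.

Fix an index $j$ and write $t$ for $y_j$. For a symmetric polynomial $f$, put
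\[
N_f(t)=\int f(\y)\Delta(\y)\prod_{l\ne j}\nu_l(dy_l),\qquad D=N_1 .
\]
Then $D$ is a polynomial of degree at most $m-1$, and it is positive on
$I_j$. Define on $I_j$
\begin{equation}\label{gu}
g=N_f/D,\qquad u=p'/D .
\end{equation}
By \eqref{DA}, the law of $y_j$ is proportional to $D\,d\nu_j$, and $g(t)$ is
the conditional mean of $f(\y)$ given $y_j=t$.

We begin with an identity in two variables. Fix $l\ne j$, freeze every
coordinate other than $y_l$, and write $f(r)$ and $h(r)$ for the values of $f$
and $\partial_jf$ at $y_l=r$.

\begin{prop}\label{twopoint}
For $t\in I_j$ and $s<z$ in $I_l$,
\begin{multline}\label{identity}
\{f(s)+(z-t)h(s)\}-\{f(z)+(s-t)h(z)\}\\
=\int_s^z\frac{(t-s)(t-z)\,H_{jl}f+(z-r)(r-s)\,H_{ll}f}{t-r}\,dr ,
\end{multline}
where $H_{jl}f$ and $H_{ll}f$ are evaluated at $y_l=r$.
\end{prop}

\begin{proof}
Let $R(r)=(r-s)(r-z)$ and
\[
\omega(r)=f(r)+\frac{R(r)f'(r)-R(t)h(r)}{t-r}.
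\]
The left side of \eqref{identity} equals $\omega(s)-\omega(z)$. Differentiate
$\omega$ and use $R(t)=R(r)+R'(r)(t-r)+(t-r)^2$. This yields
\[
\omega'(r)=\frac{R(r)}{t-r}\,f''(r)
-\frac{R(t)}{t-r}\Bigl\{h'(r)+\frac{h(r)-f'(r)}{t-r}\Bigr\}.
\]
Here $f''=H_{ll}f$, and the expression in braces is $H_{jl}f$.
\end{proof}

\begin{prop}\label{convex}
The function $u$ is strictly monotone on $I_j$. If $f$ is a symmetric
polynomial with $H_{kl}f\ge0$ on $J^m$ for all $k,l$, then $g$ is a convex
function of $u$.
\end{prop}

\begin{proof}
Fix $t\in I_j$. On polynomials $P$ of degree at most $m$, consider the $m+1$
linear functionals
\begin{equation}\label{functionals}
P(t),\qquad P'(t),\qquad \int P\,d\nu_l\quad(l\ne j).
\end{equation}
A polynomial annihilated by all of them has a double zero at $t$ and a zero
in each of the other $m-1$ intervals, so it vanishes identically. Hence
\eqref{functionals} is a basis of the dual space. There are therefore numbers
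$A$, $B$ and $c_l$ such that
\begin{equation}\label{quad}
\mathcal LP:=P''(t)+AP'(t)+BP(t)=\sum_{l\ne j}c_l\int P\,d\nu_l
\qquad(\deg P\le m).
\end{equation}
The first equality defines $\mathcal L$ for polynomials of any degree.

Both $p'$ and $D$ have zero integral against $\nu_l$ for $l\ne j$. For $p'$
this is \eqref{level}. For $D$ it holds because $\Delta$ is antisymmetric in
$(y_j,y_l)$. If $u'(t)$ were zero, the nonzero polynomial $p'-u(t)D$ would be
annihilated by \eqref{functionals}. So $u'$ never vanishes, and $u$ is
strictly monotone.

Choose $a$ and $b$ so that $g-a-bu$ and its derivative vanish at $t$. Since
$\mathcal LD=\mathcal Lp'=0$,
\[
\mathcal LN_f=\mathcal L(N_f-aD-bp')=D(t)\,(g-a-bu)''(t)
=D(t)\,u'(t)^2\,\frac{d^2g}{du^2}.
\]
It remains to prove that $\mathcal LN_f\ge0$.

We first find the sign of $c_l$. Choose a nonzero polynomial $Q$ of degree at
most $m-2$ such that $\int(z-t)^2Q(z)\,\nu_k(dz)=0$ for the $m-2$ indices
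$k\ne j,l$. It has a zero in each of these $I_k$. So these zeros are simple
and there are no others. By \eqref{quad},
$2Q(t)=c_l\int(z-t)^2Q(z)\,\nu_l(dz)$, whence
\begin{equation}\label{sign}
\sgn c_l=(-1)^{|l-j|-1}.
\end{equation}

Now fix $y_k\in I_k$ for all $k\ne j$, and let $\Delta_z$ denote $\Delta(\y)$
with $y_j$ replaced by $z$. The polynomial
$\{f(\y)+(z-t)\partial_jf(\y)\}\Delta_z$ has degree at most $m$ in $z$. At
$z=t$ it has the same value and first derivative as $f\Delta$, viewed as a
function of its $j$th argument. Its second derivative there is smaller by
$\Delta(\y)H_{jj}f$. Applying \eqref{quad} to it gives
\begin{equation}\label{expand}
\mathcal L(f\Delta)=\Delta(\y)H_{jj}f
+\sum_{l\ne j}\int\{f(\y)+(z-t)\partial_jf(\y)\}\,c_l\Delta_z\,\nu_l(dz).
\end{equation}
Integration against $\prod_{k\ne j}\nu_k$ turns the left side into
$\mathcal LN_f$. The first term on the right is nonnegative.

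In the $l$th summand put $s=y_l$ and $\pi(z)=\prod_{k\ne j,l}(z-y_k)$. Then
\[
\Delta(\y)=C\,|t-s|\,|\pi(t)\pi(s)|,\qquad
\frac{\Delta_z}{\Delta(\y)}=\frac{(z-s)\pi(z)}{(t-s)\pi(t)},
\]
where $C>0$ depends only on the $y_k$ with $k\ne j,l$. For $z\in I_l$, the
ratio $\pi(z)/\pi(t)$ has the sign \eqref{sign}. Therefore
\[
c_l\Delta_z=|c_l|\,C\,\sgn(j-l)\,|\pi(s)\pi(z)|\,(z-s).
\]
Integrate the summand against $\nu_l(ds)$, and pair the point $(s,z)$ with
$(z,s)$. The result is
\[
|c_l|\,C\,\sgn(j-l)\iint_{s<z}(z-s)\,|\pi(s)\pi(z)|\,T(s,z)\,
\nu_l(ds)\,\nu_l(dz),
\]
where $T(s,z)$ is the left side of \eqref{identity}. In the integrand of
\eqref{identity} the numerator is nonnegative, and the denominator has the
sign of $j-l$. So every summand of \eqref{expand} has a nonnegative integral.
\end{proof}

\section{Comparison of sampling schemes}

\subsection{One step}

\begin{theorem}[Monotonicity of the transition law]\label{onestep}
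If $f$ is admissible on $J^{n-1}$ and $\x\in J^n$, then $K_\theta f(\x)$ is a
nonincreasing function of $\theta\in[0,\infty]$.
\end{theorem}

\begin{proof}
By approximation and continuity, we may assume that $f$ is a symmetric
polynomial with all $H_{kl}f\ge0$, that $x_1<\cdots<x_n$, and that
$0<\theta<\infty$. The densities \eqref{DA} form an exponential family in
$\theta$, so
\begin{equation}\label{deriv}
\frac{d}{d\theta}K_\theta f(\x)
=\sum_{j=1}^{n-1}\cov\bigl(f(\y),\log|p(y_j)|\bigr).
\end{equation}
We show that every term is nonpositive.

Fix $j$, take $g$ and $u$ from \eqref{gu}, and let $M$ be the maximum of $|p|$
on $I_j$. For $0<c<M$, the set $B_c=\{t\in I_j:|p(t)|>c\}$ is an interval
with both endpoints in $I_j$. All expectations below are with respect to the
law of $y_j$. This law is proportional to $D\,d\nu_j$, so \eqref{level} gives
$Eu=E(u1_{B_c})=0$. In particular, $u$ and $1_{B_c}$ are uncorrelated.

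Subtract from $g$ the affine function of $u$ that agrees with it at the
endpoints of $B_c$, and call the difference $\tilde g$. By
Proposition~\ref{convex}, $\tilde g\le0$ on $B_c$ and $\tilde g\ge0$ outside
$B_c$. With $\rho=E1_{B_c}$,
\[
\cov(g,1_{B_c})=\cov(\tilde g,1_{B_c})
=(1-\rho)\,E(\tilde g\,1_{B_c})-\rho\,E\{\tilde g\,(1-1_{B_c})\}\le0 .
\]
On $I_j$ we have $\log|p|=\log M-\int_0^M(1-1_{B_c})\,dc/c$. Since $g$ is
bounded and $\log|p|$ is integrable, Fubini's theorem gives
\[
\cov\bigl(f(\y),\log|p(y_j)|\bigr)=\cov(g,\log|p|)
=\int_0^M\cov(g,1_{B_c})\,\frac{dc}{c}\le0 . \qedhere
\]
\end{proof}

The subtraction of a chord in this proof is the classical cut argument of
Karlin and Novikoff \cite{KN}.

\subsection{Samples of any size}

To iterate Theorem~\ref{onestep}, one of the two operators being compared
must preserve admissibility.

\begin{prop}\label{closure}
If $\theta=0$ or $1\le\theta\le\infty$, then $K_\theta$ maps admissible
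statistics to admissible statistics.
\end{prop}

\begin{proof}
The operator $K_\theta$ is a contraction in the uniform norm. So it suffices
to treat a symmetric polynomial $f=F(q)$ with all $H_{jl}f\ge0$. Then
$G=K_\theta f=EF(\sum_rw_rp_r)$ is a symmetric polynomial in $\x$, and it is
enough to check $H_{ik}G\ge0$ when the $x_i$ are distinct.

If $\theta=0$, then $G$ is the average of $f$ over the $n$ deletions of one
coordinate, and $H_{ii}G\ge0$. For $i\ne k$, each deletion of a coordinate
other than $x_i$ and $x_k$ contributes a nonnegative term to $H_{ik}G$. The
other two deletions together contribute a divided difference of
$\partial_1f$ in its first argument. This is nonnegative because
$H_{11}f\ge0$.

Let $\theta\ge1$, and put $b_i=\sum_{r\ne i}w_rp_{ir}$. Differentiating
\eqref{q} in $\x$, with $w$ fixed, gives
\[
\partial_iq=-b_i,\qquad H_{ii}q=0,\qquad
H_{ik}q=\frac{w_i-w_k}{x_i-x_k}\,p_{ik}\quad(i\ne k).
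\]
Integration by parts in the Dirichlet density shows that
\[
E\{(w_i-w_k)\phi(w)\}
=\theta^{-1}E\{w_iw_k(\partial_{w_i}-\partial_{w_k})\phi(w)\}
\]
for every polynomial $\phi$. For $\theta=\infty$ both sides vanish. Apply this
to the directional derivative $\phi=F'(p_{ik})$, and use
$(\partial_{w_i}-\partial_{w_k})q=(x_i-x_k)p_{ik}$. We obtain
\begin{align}
H_{ii}G&=EF''(b_i,b_i),\label{Gii}\\
H_{ik}G&=E\{F''(b_i,b_k)+\theta^{-1}w_iw_kF''(p_{ik},p_{ik})\}.\label{Gik}
\end{align}

Almost surely all $w_r$ are positive, so the roots $y_j$ are simple and differ
from the $x_i$. Set $v_{ij}=(y_j-x_i)^{-1}$ and $\gamma_j=-p(y_j)/q'(y_j)$.
Then $\gamma_j>0$, because $q/p=\sum_rw_r/(z-x_r)$ has negative derivative.
From $(z-x_i)b_i=q-w_ip_i$ and Lagrange interpolation at the $y_j$,
\[
b_i=w_i\sum_j\gamma_jv_{ij}^2\,q_j,\qquad
p_{ik}=-\sum_j\gamma_jv_{ij}v_{kj}\,q_j .
\]
By \eqref{hess}, the right side of \eqref{Gii} is nonnegative. The expression
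in braces in \eqref{Gik} equals
\[
w_iw_k\sum_{j,l}\gamma_j\gamma_l
\Bigl\{\frac{v_{ij}^2v_{kl}^2+v_{kj}^2v_{il}^2}{2}
+\frac{v_{ij}v_{kl}\,v_{kj}v_{il}}{\theta}\Bigr\}H_{jl}f ,
\]
and each coefficient is nonnegative when $\theta\ge1$.
\end{proof}

\begin{theorem}[Comparison of samples]\label{allsizes}
Let $0\le\theta<\theta'\le\infty$, and suppose that $\theta=0$ or
$\theta'\ge1$. Then, for every $m<n$, every $\x\in J^n$ and every admissible
$f$ on $J^m$,
\[
E_{\theta'}(f(\y)\mid\x)\le E_\theta(f(\y)\mid\x).
\]
\end{theorem}

\begin{proof}
We prove $K_{\theta'}^rf\le K_\theta^rf$ by induction on $r$, the case $r=0$
being trivial. By Proposition~\ref{closure}, at least one of
$K_{\theta'}^{r-1}f$ and $K_\theta^{r-1}f$ is admissible. Call it $G$. The
induction hypothesis gives $K_{\theta'}^{r-1}f\le G\le K_\theta^{r-1}f$.
Positivity of the operators and Theorem~\ref{onestep} now give
$K_{\theta'}^rf\le K_{\theta'}G\le K_\theta G\le K_\theta^rf$.
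\end{proof}

\begin{ex}
For every sample size and every statistic in Proposition~\ref{examples},
\[
E_0f\ \ge\ E_{1/2}f\ \ge\ E_1f\ \ge\ E_2f\ \ge\ E_\infty f .
\]
Thus the mean spectral measure of a real compression dominates that of a
complex compression in convex order. Their largest eigenvalues are ordered in
increasing convex order. If $\x$ consists of zeros and ones, this compares the
real and complex MANOVA ensembles of the same dimensions.
\end{ex}

\begin{rem}
Theorem~\ref{allsizes} falls short of the full parameter range. When
$0<\theta<\theta'<1$ and $1<m<n-1$, we have not proved the inequality for
every admissible statistic. Theorems~\ref{totals} and~\ref{jack} below have no
such restriction.
\end{rem}

\subsection{Sample totals}

Run the process down to size one. Let $T_r$ be the total of the sample of size
$r$, put $T_0=0$, and set $\dd^\theta=(T_r-T_{r-1})_{r=1}^n$. For
$\theta=\frac12,1,2$ this is the diagonal of $U\diag(\x)U^*$. In general its
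Laplace transform is the Bessel function of type $A$ \cite{Amri,GM}:
\begin{equation}\label{bessel}
Ee^{\langle\xi,\dd^\theta\rangle}
=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\mathcal E(\sigma\x,\xi).
\end{equation}
Here $\mathcal E$ is the Dunkl kernel \cite{Rosler}. It is entire, satisfies
$\mathcal E(\x,0)=1$ and $\mathcal E(\sigma\x,\sigma\xi)=\mathcal E(\x,\xi)$,
and solves
\begin{equation}\label{dunkl}
\Bigl(\partial_{\xi_i}+\theta\sum_{k\ne i}
\frac{1-\tau_{ik}}{\xi_i-\xi_k}\Bigr)\mathcal E=x_i\,\mathcal E,
\end{equation}
where $\tau_{ik}$ exchanges the $i$th and $k$th coordinates of $\xi$. The
next theorem extends the result of \cite{LP} from the first coordinate of
$\dd^\theta$ to the whole vector, and hence to every total $T_m$.

\begin{theorem}\label{totals}
If $0<\theta<\theta'<\infty$ and $\Phi\colon\mathbb R^n\to\mathbb R$ is
convex, then $E\Phi(\dd^{\theta'})\le E\Phi(\dd^\theta)$.
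\end{theorem}

\begin{proof}
Let $(\sigma_s)_{s\ge0}$ be the stationary random walk on $\mathfrak S_n$ with
generator $LF(\sigma)=\sum_{i<k}\{F(\tau_{ik}\sigma)-F(\sigma)\}$. We claim
that $\dd^\theta$ has the law of
\[
Z_\theta=\int_0^\infty\theta^{-1}e^{-s/\theta}\,\sigma_s\x\,ds .
\]
Fix $\xi$, put $V(\sigma)=\langle\xi,\sigma\x\rangle$, and let $F_r(\sigma)$
be the part of $\mathcal E(\sigma\x,\xi)$ of degree $r$ in $\xi$. Multiplying
\eqref{dunkl} by $\xi_i$ and summing over $i$ gives the standard recursion
$(r-\theta L)F_r=VF_{r-1}$, with $F_0=1$. On the other hand, let
$M_r(\sigma)=E(\langle\xi,Z_\theta\rangle^r\mid\sigma_0=\sigma)/r!$. Ordering
the $r$ times of integration and applying the Markov property at the earliest
one gives
\[
M_r=\int_0^\infty e^{-rs}e^{\theta sL}(VM_{r-1})\,ds
=(r-\theta L)^{-1}(VM_{r-1}).
\]
So $M_r=F_r$ for all $r$, and the claim follows from \eqref{bessel}.

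Let $\eta$ be the law that gives mass $\theta/\theta'$ to $0$ and is otherwise
exponential with mean $\theta'$. Its Laplace transform is
$(1+\theta z)/(1+\theta'z)$. Hence the exponential law with mean $\theta'$ is
the convolution of $\eta$ with the exponential law with mean $\theta$, and
\[
Z_{\theta'}=\int\Bigl(\int_0^\infty\theta^{-1}e^{-s/\theta}\,
\sigma_{s+t}\x\,ds\Bigr)\eta(dt).
\]
By stationarity, the inner integral has the law of $Z_\theta$ for every $t$.
Jensen's inequality completes the proof.
\end{proof}

\section{Jack polynomials}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_n\ge0)$ be a partition, and set
\[
\Omega_\lambda(\x;\theta)
=\frac{P_\lambda(x_1,\ldots,x_n;\theta)}{P_\lambda(1,\ldots,1;\theta)} .
\]
The values $\theta=\frac12$ and $\theta=1$ give the normalized zonal and Schur
polynomials. We need three known facts.

First, by the tableau formula \cite[Chapter VI, Sections 7 and 10]{Macdonald},
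\begin{equation}\label{monomial}
P_\lambda=m_\lambda+\sum_{\mu<\lambda}c_{\lambda\mu}(\theta)\,m_\mu ,
\end{equation}
where the $m_\mu$ are the monomial symmetric polynomials and $<$ is the
dominance order. The $c_{\lambda\mu}$ are rational functions of $\theta$. They
are positive for $\theta>0$ and tend to $0$ as $\theta\to0$.

Second, $P_\lambda=(x_1\cdots x_n)^{\lambda_n}P_{\bar\lambda}$, where
$\bar\lambda_i=\lambda_i-\lambda_n$ \cite[Chapter VI, (4.17)]{Macdonald}.

Third, Okounkov and Olshanski \cite[Section 6]{OO} showed that, for a
partition $\mu$ with at most $n-1$ parts, the mean of $P_\mu(\y;\theta)$ under
the law \eqref{DA} is a multiple of $P_\mu(\x;\theta)$, with a factor that does
not depend on $\x$. Letting $\x\to(1,\ldots,1)$ identifies this factor.

The last two facts combine to give
\begin{equation}\label{recursion}
\Omega_\lambda(\x;\theta)=(x_1\cdots x_n)^{\lambda_n}\,
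K_\theta\bigl[\Omega_{\bar\lambda}(\,\cdot\,;\theta)\bigr](\x),
\end{equation}
where the function in brackets is normalized in $n-1$ variables.

Known inequalities for $\Omega_\lambda$ fix the parameter and vary the
partition. The inequality $\Omega_\mu\le\Omega_\lambda$ for $\mu<\lambda$ is
Muirhead's in the limit $\theta=0$ \cite{HLP}. For $\theta=1$ it was
conjectured by Cuttler, Greene and Skandera \cite{CGS} and proved by Sra
\cite{Sra}. For general $\theta$ see McSwiggen and Sahi \cite{MS}. Through
positive expansions, these results compare a given $\theta$ with the two
limits: one uses \eqref{monomial} for $\theta=0$ and the Pieri rule for
$\theta=\infty$. That argument does not compare two arbitrary parameters,
because the transition coefficients can be negative. For instance, the
coefficient of the Schur polynomial $s_{(1,1,1)}$ in $P_{(3)}$ has the sign of
$(\theta-1)(\theta-2)$. To our knowledge the general comparison has not been
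obtained before.

\begin{theorem}[Monotonicity in the Jack parameter]\label{jack}
For every $\x\in[0,\infty)^n$, the function
$\theta\mapsto\Omega_\lambda(\x;\theta)$ is nonincreasing on $(0,\infty)$. For
$\x\in(0,\infty)^n$ it is strictly decreasing, unless
$\lambda_1-\lambda_n\le1$ or all the $x_i$ are equal. In those two cases it is
constant.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Take
$J\subset[0,\infty)$ containing the $x_i$, and let $\theta<\theta'$. By
\eqref{monomial} and Proposition~\ref{examples}(c), the polynomial
$\Omega_{\bar\lambda}(\,\cdot\,;\theta')$ is admissible on $J^{n-1}$.
Theorem~\ref{onestep}, followed by the induction hypothesis, gives
\[
K_{\theta'}\bigl[\Omega_{\bar\lambda}(\,\cdot\,;\theta')\bigr]
\le K_{\theta}\bigl[\Omega_{\bar\lambda}(\,\cdot\,;\theta')\bigr]
\le K_{\theta}\bigl[\Omega_{\bar\lambda}(\,\cdot\,;\theta)\bigr].
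\]
By \eqref{recursion}, $\Omega_\lambda(\x;\theta')\le\Omega_\lambda(\x;\theta)$.

If the $x_i$ are equal, constancy follows from homogeneity. If
$\lambda_1-\lambda_n\le1$, there is no $\mu<\lambda$ with at most $n$ parts, so
$P_\lambda=m_\lambda$ for all $\theta$. In the remaining case such a $\mu$
exists, and Muirhead's inequality is strict for positive $x_i$ that are not
all equal. Then \eqref{monomial} gives
\[
\Omega_\lambda(\x;\theta)<\frac{m_\lambda(\x)}{m_\lambda(1,\ldots,1)}
=\lim_{\vartheta\to0}\Omega_\lambda(\x;\vartheta).
\]
So $\Omega_\lambda(\x;\cdot)$ is rational, nonincreasing and not constant. It
is therefore strictly decreasing.
\end{proof}

\begin{ex}
Iterating \eqref{recursion} expresses $\Omega_\lambda$ as a joint moment of
the products of the successive samples. Let $X$ be a real positive
semidefinite matrix of order $n$. Let $O$ and $U$ be Haar orthogonal and
unitary matrices, and write $\det_r$ for the leading principal minor of order
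$r$. Theorem~\ref{jack} with $\theta=\frac12$ and $\theta'=1$ states that
\[
E\prod_{r=1}^n\{\det\nolimits_r(OXO^{\mathsf T})\}^{s_r}
\ \ge\ E\prod_{r=1}^n\{\det\nolimits_r(UXU^*)\}^{s_r}
\]
for all nonnegative integers $s_1,\ldots,s_n$. The exponents cannot be
arbitrary nonnegative reals. If $0<s_1<1$ and the others vanish, concavity
and Theorem~\ref{allsizes} reverse the inequality.
\end{ex}

\end{document}
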